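\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Risk}{\mathcal{R}_n}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}
\allowdisplaybreaks

\title{\bf Causal Mediation Analysis of Global Effects in Networks: Only One Decomposition Is Estimable at a Polynomial Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
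\maketitle

\begin{abstract}
When treatments and mediators spill over a network, one wants to know how much of the effect of treating everybody passes through the mediators. We determine which answers to this question can be estimated from one experiment on $n$ individuals. We consider all linear indirect effect measures that preserve signs, respect full mediation, ignore labels and irrelevant individuals, and reduce to the natural indirect effect without interference. Suppose that individuals outside a neighborhood of size $k$ have influence at most $k^{-a}$. On bounded-degree networks of uniform growth, every such measure but one has minimax error at least of order $(\log n)^{-a}$, over all designs and estimators. For the natural indirect effect this order is exact. The exception is the rollout indirect effect, which treats individuals one at a time in random order and adds up the mediated part of each step. On every connected bounded-degree network it is estimable at a polynomial rate if $a>1/2$, and is not uniformly consistently estimable otherwise. On lattice-like networks its minimax rate is $n^{-(2a-1)/(4a+2)}$, and it is $n^{-1/2}$ up to logarithms when influence decays exponentially. Our estimator allows contagious mediators whose law is learned from the same data. It is asymptotically normal, with a variance estimator that needs no network HAC correction.
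\end{abstract}

\section{Introduction}
Causal mediation analysis asks by which route a treatment produces its effect. The standard answer splits the total effect into the natural direct and indirect effects of \citet{robins1992} and \citet{pearl2001}. For independent individuals, the identification and efficient estimation of these effects are well understood \citep{imai2010,tchetgen2012}.

In a network, the total effect that matters for a decision to scale up is the global effect, which compares treating everybody with treating nobody. In the experiment of \citet{cai2015}, an information session on insurance changes what participants and their friends know. A government that considers offering the session to all farmers would like to know how much of the resulting take-up would be due to knowledge.

Much is known about the global effect itself. If the influence of individuals outside a spatial neighborhood of size $k$ is at most $k^{-a}$, cluster randomization estimates it at the rate $n^{-a/(2a+1)}$, which is optimal among linear estimators \citep{leung2022b,faridani2022}. Designs and minimax bounds for general networks are given by \citet{kandiros2024}, \citet{kandiros2026} and \citet{karwa2026}.

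Work on mediation under interference has taken three forms, none of which decomposes the global effect nonparametrically in one network. The first uses many independent groups \citep{vanderweele2013,ham2026}. The second uses linear structural equations \citep{kundu2024}. The third is the nonparametric framework of \citet{wu2026}, which is our starting point. They allow general interference in outcomes and estimate the effects of an individual's own treatment and of local exposures. Each mediator in their model responds only to its own treatment. Their spillover natural effects involve $n$-dimensional nuisance functions, which they note require further structure.

We show that there is a real obstacle here, and exactly one way around it. The global natural indirect effect refers to a population that is fully treated but whose mediators behave as if nobody were treated. Whatever the design, a neighborhood of size $k$ can have exponentially small probability of resembling that population. The data then carry no information about neighborhoods much larger than $\log n$.

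The natural effect is, however, only one of infinitely many decompositions that coincide when there is no interference. Each has a \emph{lag}, the fraction of individuals whose mediators are out of step with their treatments. We prove that any positive lag forces a logarithmic rate, and that exactly one decomposition has lag zero. It rolls the treatment out in random order and splits each step into a direct and a mediated part. Each step changes one treatment, so an overlap cost exponential in $k$ is replaced by a variance factor $k$.

Several ingredients are not new. Random-order attribution is due to \citet{shapley1953}, its integral form to \citet{owen1972} and \citet{aumann1974}, and our axiomatic argument is in the style of \citet{weber1988}. The closest idea in mediation is that of \citet{kawakami2026}, who integrate local natural effects along a continuous treatment of one individual in order to obtain additivity and skew-symmetry. \citet{deng2026} average over the order of pathways. The rollout effect is the integral of the mediated part of the marginal policy effect of \citet{hu2022}. The failure of overlap in high dimension is studied by \citet{damour2021}. Our design combines randomized saturation \citep{baird2018} with the selection of nonconflicting neighborhoods, as in \citet{kandiros2024} and \citet{faridani2026}.

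Our contributions fall under three headings. First, we show that estimability selects a unique decomposition of the global effect. Second, we give the sharp decay threshold $a=1/2$ for estimating it, and matching upper and lower bounds over all designs and estimators on lattice-like networks. There the price of mediation is exactly the square root of the optimal cluster size. Third, we give an estimator and confidence intervals that allow mediators to depend on other individuals' treatments and mediators. Its one nuisance function may be learned from the same data, without sample splitting or a stochastic equicontinuity condition.

Section~\ref{sec:setup} presents the model, the estimands and their identification. Section~\ref{sec:est} gives the design and the estimator. Section~\ref{sec:theory} contains the minimax theory and the limit distribution, and Section~\ref{sec:conc} concludes. Additional results and all proofs are in the appendices.

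\section{Problem Setup}\label{sec:setup}
\subsection{Notation and the Network Mediation Model}
Consider $n\ge2$ individuals in a known connected undirected network. Let $\N(i,r)$ be the set of individuals within path distance $r$ of $i$, and put $V(r)=\max_i|\N(i,r)|$. Then $V(r+s)\le V(r)V(s)$. Let $V_-(r)$ be the largest integer $k$ such that at least $n/2$ individuals have $|\N(i,r)|\ge k$. For $\bd\in\{0,1\}^n$, write $\bd^{j1}$ and $\bd^{j0}$ for $\bd$ with its $j$th entry set to $1$ and $0$.

Let $\bM(\bd)=(M_i(\bd))_{i=1}^n$ be the potential mediators under the assignment $\bd$. Each mediator takes values in a standard Borel space and may depend on other individuals' treatments. Let $Y_i(\bd,\bm)$ be the bounded potential outcome of $i$ when all treatments and mediators are set to $(\bd,\bm)$. A \emph{design} is a law for the assignment $\bD$, together with any auxiliary randomization used to produce it.

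\begin{assumption}[Consistency and sequential ignorability]\label{a:ign}
The observed variables are $\bM=\bM(\bD)$ and $Y_i=Y_i(\bD,\bM)$. The array of potential outcomes, the array of potential mediators and the design variables are mutually independent.
\end{assumption}

This is the usual condition for natural effects, applied to whole vectors. We condition throughout on the network, on any covariates and on the potential outcomes. The $Y_i(\cdot,\cdot)$ are therefore fixed functions, which may differ arbitrarily across individuals. In particular, outcome errors need not be independent.

\subsection{Causal Estimands}
All of our estimands are linear in the nested mean
\[
v(\bd,\bd^*)=\frac1n\sum_{i=1}^n\E\,Y_i\big(\bd,\bM(\bd^*)\big).
\]
The assignment $\bd$ acts on outcomes directly, and $\bd^*$ acts through the mediators. Write
\[
\partial_jv(\bd,\bd^*)=v(\bd,\bd^{*j1})-v(\bd,\bd^{*j0})
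\]
for the mediated effect of treating $j$.

\textit{Total and natural effects.}\quad The global total effect is $TE=v(\one,\one)-v(\zero,\zero)$. The global natural indirect effect is $NIE=v(\one,\one)-v(\one,\zero)$.

\textit{Rollout effects.}\quad Order the individuals uniformly at random and treat them one at a time. When $j$ is treated, first let the treatment act directly with all mediators held fixed, and then let all mediators respond. The \emph{rollout indirect effect} is the expected sum of the second increments. Generate the order from independent uniform arrival times. If $j$ arrives at time $\alpha$, each other individual has already been treated with probability $\alpha$, so
\begin{equation}\label{eq:rie}
RIE=\int_0^1\sum_{j=1}^n\E_\alpha\,\partial_jv(\bD^{j1},\bD)\,d\alpha .
\end{equation}
Here $\E_\alpha$ refers to independent Bernoulli($\alpha$) treatments. The expected sum of the first increments is the rollout direct effect, and it equals $TE-RIE$.

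For each order, the increments of $v(\one,\cdot)$ sum to $NIE$. Hence $RIE=NIE$ whenever $\partial_jv$ does not depend on $d_l$ for $l\ne j$. In the same way, if every $\partial_jv$ is nondecreasing in $\bd$, then $v(\zero,\one)-v(\zero,\zero)\le RIE\le NIE$.

\textit{General indirect effect measures.}\quad The following definition collects the properties that these two indirect effects share.

\begin{definition}\label{def:measure}
An \emph{indirect effect measure} $\theta$ assigns to each $n$ a linear functional of $v:\{0,1\}^n\times\{0,1\}^n\to\mathbb R$ with these properties.\\
(i) (Sign preservation) If $\partial_jv\ge0$ for all $j$, then $\theta(v)\ge0$.\\
(ii) (Full mediation) If $v$ does not depend on $\bd$, then $\theta(v)=TE$.\\
(iii) (Anonymity) The value $\theta(v)$ is unchanged by relabeling individuals, and by adding an individual on whom $v$ does not depend.\\
(iv) (No interference) If $v=\sum_jv_j(d_j,d_j^*)$, then $\theta(v)=NIE$.
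\end{definition}

Property (i) corresponds to the monotonicity criterion of \citet{miles2023}. It implies that $\theta=0$ when nothing is mediated. There are many such measures. For example, give each individual an independent pair of times $s_j\le t_j$ from a common law, with $t_j$ continuously distributed. Switch on $d_j$ at $s_j$ and $d_j^*$ at $t_j$, and take the expected sum of the jumps of $v$ caused by the $d_j^*$. The choice $s_j=-\infty$ gives $NIE$, and $s_j=t_j$ with $d_j$ switched first gives $RIE$.

\begin{theorem}\label{t:lag}
For every indirect effect measure $\theta$ there is a number $\lambda\in[0,1]$, called its \emph{lag}, with the following property. For each $n\ge2$ there are probability measures $Q_j$ on the pairs $(\bd,\bd^*_{-j})$ such that
\[
\theta(v)=\sum_{j=1}^n\int\partial_jv\,dQ_j,\qquad Q_j(d_j=1)=1,\qquad Q_j(d_l\ne d_l^*)=\lambda\quad(l\ne j).
\]
Moreover, $\lambda=0$ if and only if $\theta=RIE$.
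\end{theorem}

The natural indirect effect has lag $1/2$.

\subsection{Identification of the Causal Estimands}
\begin{assumption}[Overlap for one treatment]\label{a:ov}
For all $j$ and $\bd$, the law of $\bM(\bd^{j0})$ has a density $\rho_j(\bd,\cdot)\le\Lambda$ with respect to the law of $\bM(\bd^{j1})$.
\end{assumption}

Write $\rho_j=\rho_j(\bD,\bM)$ and define the score $\xi_j=D_j(1-\rho_j)$.

\begin{theorem}\label{t:id}
Under Assumptions \ref{a:ign} and \ref{a:ov},
\[
RIE=\int_0^1\frac1\alpha\,\E_\alpha\Big[\frac1n\sum_{i=1}^nY_i\sum_{j=1}^n\xi_j\Big]d\alpha .
\]
\end{theorem}

The same assumptions identify $NIE$, through a \emph{product} of the densities $\rho_j$. The rollout effect involves their \emph{sum}. This difference is invisible in an identification analysis, but it determines what can be learned from one network.

\section{Estimation}\label{sec:est}
\subsection{Design and Inverse Probability Weighted Estimator}
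\begin{assumption}[Local mediator mechanism]\label{a:loc}
(i) The density $\rho_j(\bd,\bm)$ depends only on $(d_l,m_l)$, $l\in\N(j,K)$.\\
(ii) There are independent errors $\omega_1,\dots,\omega_n$ such that $M_i(\bd)$ is a function of $(d_l,\omega_l)$, $l\in\N(i,L)$.
\end{assumption}

The mediator model of \citet{wu2026} is the case $K=L=0$. Section~\ref{sec:nuis} gives a contagion model that satisfies the assumption, and Appendix~\ref{app:add} extends it to contagion of unbounded range.

Choose a radius $r$, and put $\bar r=r+2L+K$ and $k=V(r+L)$. Choose a number $b\ge\max\{2,V(2\bar r)\}$. The design has three steps.
\begin{enumerate}
\item Make each individual a candidate independently with probability $1/b$. Select $i$, written $S_i=1$, if $i$ is the only candidate in $\N(i,2\bar r)$. The balls $\N(i,\bar r)$ of selected individuals are then disjoint.
\item For each selected $i$, draw an independent $U_i$ uniform on $(0,1)$. Treat the members of $\N(i,\bar r)$ independently with probability $U_i^2$.
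\item Treat everybody else independently with probability $1/2$.
\end{enumerate}
The selection probability is $p_i=b^{-1}(1-1/b)^{|\N(i,2\bar r)|-1}$. Put $w_i=S_i/p_i$. Given estimates $\widehat\rho_j$ of $\rho_j$, define
\[
\widehat W_i=\frac2{U_i}\sum_{j\in\N(i,r+L)}D_j(1-\widehat\rho_j),\qquad
\widehat{RIE}=\frac1n\sum_{i=1}^nw_iY_i\widehat W_i ,
\]
where terms with $S_i=0$ are zero. The saturation $U_i^2$ oversamples small $\alpha$, which offsets the factor $1/\alpha$ in Theorem~\ref{t:id}.

\subsection{Estimators of the Nuisance Function}\label{sec:nuis}
Suppose that $j$ is treated with probability $\alpha$. By Bayes' rule, the odds of $D_j=0$ against $D_j=1$, given the saturations, the other treatments and all mediators, are $\rho_j(1-\alpha)/\alpha$. Estimating $\rho_j$ thus amounts to predicting a masked treatment from its neighborhood. A graph neural network or any other learner may be used. Its accuracy enters our error bound only through
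\[
\delta_n^2=\E\Big[\frac1n\sum_{j=1}^nD_j(\widehat\rho_j-\rho_j)^2\Big].
\]

In the following model $\delta_n$ can be bounded from primitive conditions.

\textit{Contagion in waves.}\quad Let $M_i=(M_{i1},\dots,M_{iT})\in\{0,1\}^T$, with $M_{it}=1\{\omega_{it}\le\kappa_t(z_{it})\}$ for independent uniform $\omega_{it}$. The label $z_{it}$ is a known function of the treatments and the earlier mediators in $\N(i,1)$, and takes at most $J$ values overall. For each $t$, each of its values is possible for at least $\pi n$ individuals. The probabilities $\kappa_t(z)\in[\kappa_0,1-\kappa_0]$ are unknown and otherwise unrestricted.

The likelihood of $\bM$ is a product of Bernoulli factors, and $d_j$ enters only those of the members of $\N(j,1)$. Assumptions \ref{a:ov} and \ref{a:loc} therefore hold with $K=2$, $L=T$ and $\Lambda=\kappa_0^{-TV(1)}$. Estimate each $\kappa_t(z)$ by its empirical frequency, truncated to $[\kappa_0,1-\kappa_0]$, using $1/2$ for an empty cell. Let $\widehat\rho_j$ be the plug-in estimator.

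\begin{proposition}\label{p:freq}
In this model, under the above design with $V(1)\le\Delta$ and $V(r)\le n/\log^2n$, we have $\E\max_j(\widehat\rho_j-\rho_j)^2\le C/n$. The constant $C$ depends only on $T,J,\pi,\kappa_0$ and $\Delta$.
\end{proposition}

\section{Asymptotic Theory}\label{sec:theory}
\textit{Approximate neighborhood interference.}\quad We use the uniform version of the condition of \citet{leung2022a}, extended to mediators.

\begin{assumption}\label{a:ani}
All outcomes satisfy $|Y_i(\bd,\bm)|\le1$. For a nonincreasing function $\gamma$ with values in $[0,1]$,
\[
|Y_i(\bd,\bm)-Y_i(\bd',\bm')|\le\gamma(r)
\]
whenever $(\bd,\bm)$ and $(\bd',\bm')$ agree on $\N(i,r)$.
\end{assumption}

No exposure mapping, smoothness or common outcome model is assumed.

\textit{Upper bound.}\quad Define
\[
\Gamma(r)=\inf\sum_{t=0}^{m-1}\gamma(r_t)\,V(r_{t+1}+L)^{1/2},
\]
where the infimum is over $m\ge1$ and integers $r=r_0<\dots<r_m$ with $r_m$ at least the diameter of the network.

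\begin{theorem}\label{t:up}
Under Assumptions \ref{a:ign}--\ref{a:ani}, for any $\widehat\rho_1,\dots,\widehat\rho_n$ computed from the data,
\[
\E\big|\widehat{RIE}-RIE\big|\le C\Big\{\Gamma(r)+\sqrt{kb}\,\big(n^{-1/2}+\delta_n\big)\Big\},
\]
where $C$ depends only on $\Lambda$ and $V(K)$.
\end{theorem}

The bound holds for every $n$ and every connected network.

\textit{Lower bounds.}\quad Fix $K,L\ge0$ and $\Lambda\ge3$. Define the minimax risk
\[
\Risk(\theta)=\inf\,\sup\,\E|\widehat\theta-\theta|.
\]
The supremum is over all models satisfying Assumptions \ref{a:ign}--\ref{a:ani}. The infimum is over all designs and all estimators, which may use the true densities $\rho_j$.

\begin{theorem}\label{t:low}
(i) If $\theta$ has lag $\lambda>0$ and $V_-(r)\ge128\lambda^{-2}\log(4n)$, then
\[
\Risk(\theta)\ge\lambda\gamma(r)/256 .
\]
(ii) For every $r$,
\[
\Risk(RIE)\ge\frac{\sqrt{V_-(r)}}{128\pi}\,\min\Big\{\gamma(3r),\sqrt{V_-(r)/n}\Big\}.
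\]
\end{theorem}

Both bounds hold already for independent binary mediators with a known law. In part (i), the least favorable outcomes are increasing, Lipschitz functions of the mediators. The obstacle is thus not the difficulty of learning a nuisance function.

\textit{Minimax rates.}\quad Now let $n\to\infty$. Constants $c,C>0$ may depend on the fixed parameters and on $\theta$, but not on $n$. We write $\asymp$ for equality up to such constants. The next theorem is our main result.

\begin{theorem}\label{t:main}
Suppose that $V(1)\le\Delta$. In parts (i)--(iii), let $\gamma(r)=V(r)^{-a}$ with $a>0$. For all large $n$, the following statements hold.\\
(i) If $a>1/2$, then $\Risk(RIE)\le Cn^{-(2a-1)/(4a+4)}$. If $a\le1/2$, then $\Risk(RIE)\ge c$.\\
(ii) Suppose that growth is uniform, meaning that $V(r)\le C_0V_-(r)$ for all $r$. Then
\[
\Risk(\theta)\ge c(\log n)^{-a}\quad\text{for every indirect effect measure }\theta\ne RIE,
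\]
and $\Risk(NIE)\asymp(\log n)^{-a}$.\\
(iii) If growth is uniform, $V(2r)\le C_0V(r)$ for all $r$, and $a>1/2$, then
\[
\Risk(RIE)\asymp n^{-(2a-1)/(4a+2)} .
\]
(iv) If $V_-(r)\asymp V(r)\asymp\min\{(1+r)^p,n\}$ and $\gamma(r)=e^{-r}$, then
\[
\Risk(RIE)\asymp\frac{(\log n)^p}{\sqrt n},\qquad \Risk(\theta)\ge\exp\{-C(\log n)^{1/p}\}\quad\text{for }\theta\ne RIE .
\]
The upper bounds for $RIE$ are attained by $\widehat{RIE}$ whenever $\delta_n=O(n^{-1/2})$. In particular, they are attained under contagion in waves with unknown probabilities.
\end{theorem}

On networks of uniform growth, then, exactly one measure is estimable at a polynomial rate when $a>1/2$, and none is when $a\le1/2$. Part (i) includes small-world networks, on which $a$ is the ratio of the exponential rates of decay and growth. If $\delta_n$ decays at any polynomial rate and $a>1/2$, Theorem~\ref{t:up} with a smaller $r$ still gives a polynomial rate.

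The rate in part (iii) is the rate $n^{-a/(2a+1)}$ for the total effect, multiplied by the square root of the optimal neighborhood size $n^{1/(2a+1)}$. For example, take a planar grid on which influence decays like $r^{-4}$. The rates for $TE$, $RIE$ and $NIE$ are then $n^{-2/5}$, $n^{-3/10}$ and $(\log n)^{-2}$.

\textit{Asymptotic normality and variance estimator.}\quad Fix a reference value for the pair $(d_l,m_l)$. Let $Y_i^{(r)}$ be the outcome function of $i$ with all pairs outside $\N(i,r)$ replaced by that value. Let $W_i$ be $\widehat W_i$ computed with the true $\rho_j$, and put
\[
Z_i=Y_i^{(r)}(\bD,\bM)\,W_i,\qquad s_n^2=\frac1n\sum_{i=1}^n\E(Z_i^2\mid S_i=1).
\]
We always have $s_n^2\le Ck$.

\begin{assumption}\label{a:clt}
(i) $K$, $L$, $\Lambda$ and $V(1)$ are bounded, and $s_n^2\ge ck$.\\
(ii) $V(2\bar r)=o(b)$, $b=o(n)$ and $\Gamma(r)=o(\sqrt{kb/n})$.\\
(iii) $\max_j|\widehat\rho_j-\rho_j|=O_p(n^{-1/2})$.
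\end{assumption}

Part (i) is a nondegeneracy condition, and part (iii) is supplied by Proposition~\ref{p:freq}. Part (ii) can be met on every bounded-degree network with $\gamma(r)=V(r)^{-a}$ and $a>1/2$. It suffices to take the radius used in the proof of Theorem~\ref{t:main} and to multiply the value of $b$ used there by a slowly diverging factor.

\begin{theorem}\label{t:clt}
Let $\widehat\sigma^2=n^{-2}\sum_i(w_iY_i\widehat W_i)^2$. Under Assumptions \ref{a:ign}--\ref{a:clt}, $\widehat\sigma^2/(bs_n^2/n)\to1$ in probability, and
\[
\widehat\sigma^{-1}\big(\widehat{RIE}-RIE\big)\xrightarrow{d}\N(0,1).
\]
\end{theorem}

The resulting intervals have asymptotically exact coverage. In the setting of Theorem~\ref{t:main}(iii), their length exceeds the minimax rate by a factor that may diverge arbitrarily slowly.

\section{Conclusion}\label{sec:conc}
Without interference, all the indirect effect measures of Definition~\ref{def:measure} agree. In a network they differ, and only one of them can be estimated at a polynomial rate from a single experiment. That measure describes what the mediators contribute while a program is being rolled out. It can be estimated with contagious mediators and fully heterogeneous outcomes, and it equals the natural indirect effect when one individual's treatment does not modify the mediated effect of another's.

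Several questions remain. On networks of exponential growth we obtain the threshold $a=1/2$ and a polynomial rate, but not the exact exponent. Our estimator uses only the outcomes of selected individuals, so its constants can surely be improved, and we have not studied its finite-sample behavior. Finally, we assume a randomized treatment and no unmeasured confounding of mediators and outcomes. A sensitivity analysis for the latter assumption would be valuable.

\appendix
\section{Additional Effects and Contagion of Unbounded Range}\label{app:add}
The same selection of balls gives estimators of the total and natural effects.

\begin{proposition}\label{p:other}
Under Assumptions \ref{a:ign}--\ref{a:ani}, for every $r$ and $b\ge\max\{2,V(2\bar r)\}$,
\[
\Risk(TE)\le4\gamma(r)+\sqrt{32b/n},\qquad \Risk(NIE)\le4\gamma(r)+\sqrt{8\Lambda^kb/n}.
\]
\end{proposition}

One experiment can serve for both $TE$ and $RIE$. Allot each selected ball to one of the two schemes by a fair coin, and double the weights. The proofs then apply with changed constants, so the rollout direct effect also satisfies the bound of Theorem~\ref{t:up}.

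\begin{proposition}\label{p:range}
Theorem~\ref{t:up} remains true if Assumption~\ref{a:loc}(ii) is replaced by the following condition. There is an array $\widetilde\bM(\bd)$ that satisfies Assumption~\ref{a:loc}(ii), is independent of the design jointly with $\bM(\cdot)$, and has $\P\{\bM(\bd)\ne\widetilde\bM(\bd)\}\le n^{-8}$ for all $\bd$.
\end{proposition}

For example, let $M_i$ be an adoption time, censored at time $1$. Suppose that its hazard lies in $[\kappa_0,1/\kappa_0]$ and depends on the treatments and past adoptions in $\N(i,1)$. The likelihood factorizes, so Assumptions \ref{a:ov} and \ref{a:loc}(i) hold when $V(1)\le\Delta$. Construct the process by thinning Poisson clocks of rate $1/\kappa_0$. Influence can reach $i$ from beyond distance $L$ only along a chain of $L$ successive rings of adjacent clocks. Such a chain exists with probability at most $(\Delta/\kappa_0)^L/L!$. Thus $L=O(\log n/\log\log n)$ suffices, and $V(L)=n^{o(1)}$.

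\section{Proofs}
\subsection{Proof of Theorem \ref{t:lag}}
Fix $n\ge2$. By property (i), $\theta$ is nonnegative on the polyhedral cone $\{v:\partial_jv\ge0\text{ for all }j\}$. By Farkas' lemma, it is a nonnegative combination of the functionals $v\mapsto\partial_jv(\bd,\bd^*)$. This gives the representation with finite measures $Q_j$. By property (iii), we may average over relabelings and assume that the family $(Q_j)$ is invariant under them.

Property (iv), applied to $v=d_j^*$ and to $v=(1-d_j)d_j^*$, shows that $Q_j$ has mass one and that $Q_j(d_j=1)=1$. By invariance, $\lambda=Q_j(d_l\ne d_l^*)$ is the same for all $j\ne l$. Evaluating the representation gives
\begin{gather*}
\theta\big((1-d_2)d_2^*d_1^*\big)=Q_1(d_2=0,\,d_2^*=1),\\
\theta\big(d_1(1-d_1^*)d_2(1-d_2^*)\big)=-2Q_1(d_2=1,\,d_2^*=0).
\end{gather*}
Hence $\lambda$ is determined by $\theta$, and by property (iii) it does not depend on $n$. The representation (\ref{eq:rie}) has $\lambda=0$.

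Conversely, suppose that $\lambda=0$. Then $\bd=\bd^{*j1}$ holds $Q_j$-almost surely. By invariance, the mass of $\bd^*_{-j}$ is a number $q_s$ that depends only on its number $s$ of ones. Property (ii), applied to $v=1\{\sum_ld_l^*>s\}$, gives $n\binom{n-1}sq_s=1$. So $q_s$ is the probability that a given set of $s$ individuals is the set of predecessors of $j$ in a uniform order. Therefore $\theta=RIE$. \qed

\subsection{Two Lemmas and Proof of Theorem \ref{t:id}}
For a bounded function $F(\bd,\bm)$, let $v_F(\bd,\bd^*)=\E F(\bd,\bM(\bd^*))$. Let $R(F)$ be (\ref{eq:rie}) evaluated at $v_F$. Thus $RIE=n^{-1}\sum_iR(Y_i)$.

\begin{lemma}\label{l:score}
(a) Under Assumptions \ref{a:ign} and \ref{a:ov}, $R(F)=\int_0^1\alpha^{-1}\E_\alpha[F(\bD,\bM)\sum_j\xi_j]\,d\alpha$.\\
(b) If Assumption~\ref{a:loc}(i) also holds, then for every set $B$ and under any design,
\[
\E\Big[\Big(\sum_{j\in B}\xi_j\Big)^2\Bigm|\text{design variables}\Big]\le\Lambda V(K)\sum_{j\in B}D_j .
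\]
(c) Suppose that Assumption~\ref{a:loc}(ii) also holds and that $F$ depends only on the coordinates in $\N(i,s)$. Then the sum in (a) may be restricted to $j\in\N(i,s+L)$, and
\[
|R(F)|\le2\{\Lambda V(K)V(s+L)\}^{1/2}\sup|F| .
\]
\end{lemma}

\begin{proof}
(a) If $d_j=1$, the definition of $\rho_j$ gives $\partial_jv_F(\bd,\bd)=\E[F(\bD,\bM)\xi_j\mid\bD=\bd]$. If $d_j=0$, then $\xi_j=0$. Hence $\E_\alpha\partial_jv_F(\bD^{j1},\bD)=\alpha^{-1}\E_\alpha[F\xi_j]$.

(b) Condition on the design variables, with $\bD=\bd$. If $d_j=1$, then $\E\rho_j=1$ and $\E\xi_j^2\le\E\rho_j^2\le\Lambda$. So $|\E\xi_j\xi_l|\le\Lambda d_j$ for all $j$ and $l$. Now let $d_j=d_l=1$ and $l\notin\N(j,K)$. Then $\rho_l(\bd^{j0},\cdot)=\rho_l(\bd,\cdot)$. By the chain rule, $\rho_j\rho_l$ is the density of the mediator law with both $j$ and $l$ untreated, with respect to the law of $\bM(\bd)$. Thus $\E\rho_j\rho_l=1$ and $\E\xi_j\xi_l=0$. Each $j$ therefore contributes at most $V(K)$ nonzero terms.

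(c) If $j\notin\N(i,s+L)$, then $d_j^*$ does not affect the mediators in $\N(i,s)$, so $\partial_jv_F=0$. By (b) and the Cauchy--Schwarz inequality, the integrand in (a) is at most $\alpha^{-1/2}\{\Lambda V(K)V(s+L)\}^{1/2}\sup|F|$ in absolute value.
\end{proof}

Theorem~\ref{t:id} is part (a) with $F=n^{-1}\sum_iY_i$.

\begin{lemma}\label{l:sel}
The weights satisfy $1/p_i\le eb$, $1/p_i-b\le4V(2\bar r)$ and $\sum_{l\ne i}|\Cov(w_i,w_l)|\le5V(2\bar r)$. Suppose that, given the candidates, the variables $X_i$ of the selected individuals are independent, with laws that do not depend on the candidates, means $\mu_i$ and second moments at most $s^2$. Then $n^{-1}\sum_iw_iX_i$ has mean $n^{-1}\sum_i\mu_i$ and variance at most $8bs^2/n$.
\end{lemma}

\begin{proof}
We have $(1-1/b)^{-(b-1)}\le e$. By convexity, $(1-1/b)^{-x}\le1+4x/b$ for $0\le x\le b-1$. This gives the two bounds on $1/p_i$.

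If $l\in\N(i,2\bar r)\setminus\{i\}$, then $S_iS_l=0$ and $\Cov(w_i,w_l)=-1$. If $l\notin\N(i,2\bar r)$, put $x_{il}=|\N(i,2\bar r)\cap\N(l,2\bar r)|\le b-1$. Then
\[
0\le\Cov(w_i,w_l)=(1-1/b)^{-x_{il}}-1\le4x_{il}/b .
\]
Since $\sum_lx_{il}\le V(2\bar r)^2\le bV(2\bar r)$, the covariance bound follows. Finally,
\[
\Var\Big(\sum_iw_iX_i\Big)\le\sum_i\frac{s^2}{p_i}+\sum_{i\ne l}\mu_i\mu_l\Cov(w_i,w_l)\le(e+5)nbs^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:up}}
Put $\widetilde R=n^{-1}\sum_iw_iZ_i$ and $R_i=R(Y_i^{(r)})$.

\textbf{Step 1: Sampling error.} The variable $Z_i$ is a function of $U_i$ and of the treatments and errors in $\N(i,\bar r)$. Selected balls are disjoint. So, given the candidates, the $Z_i$ of selected individuals are independent. Each has the law it would have if all $n$ individuals were treated with probability $U_i^2$. By Lemma~\ref{l:score}(a) and (c), and the substitution $\alpha=u^2$, its mean is
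\[
\int_0^1\frac2u\,\E_{u^2}\Big[Y_i^{(r)}\sum_{j\in\N(i,r+L)}\xi_j\Big]du=R_i .
\]
By Lemma~\ref{l:score}(b),
\begin{equation}\label{eq:W}
\E(W_i^2\mid\text{candidates},U_i)\le4\Lambda V(K)k\quad\text{on }\{S_i=1\}.
\end{equation}
Lemma~\ref{l:sel} now gives $\E|\widetilde R-n^{-1}\sum_iR_i|\le C\sqrt{kb/n}$.

\textbf{Step 2: Bias.} Take $r_0<\dots<r_m$ as in the definition of $\Gamma(r)$. Then $Y_i^{(r_m)}=Y_i$. The difference $Y_i^{(r_{t+1})}-Y_i^{(r_t)}$ depends only on $\N(i,r_{t+1})$, and by Assumption~\ref{a:ani} it is bounded by $\gamma(r_t)$. Summing the bound of Lemma~\ref{l:score}(c) over $t$ gives $|R(Y_i)-R_i|\le C\Gamma(r)$.

\textbf{Step 3: Distant individuals.} Since $|Y_i-Y_i^{(r)}|\le\gamma(r)$, (\ref{eq:W}) gives
\[
\E\Big|\frac1n\sum_iw_i\big(Y_i-Y_i^{(r)}\big)W_i\Big|\le C\gamma(r)\sqrt k\le C\Gamma(r).
\]

\textbf{Step 4: Nuisance error.} In the following sums, $j$ ranges over $\N(i,r+L)$. By the Cauchy--Schwarz inequality,
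\[
\frac1n\sum_iw_i|\widehat W_i-W_i|\le\Big(\frac1n\sum_i\frac{4w_i}{U_i^2}\sum_jD_j\Big)^{1/2}\Big(\frac1n\sum_iw_i\sum_jD_j(\widehat\rho_j-\rho_j)^2\Big)^{1/2}.
\]
The first bracket has mean at most $4k$. The second has mean at most $eb\,\delta_n^2$, because $w_i\le eb$ and the selected balls are disjoint. The left side thus has mean at most $C\sqrt{kb}\,\delta_n$. Since $|Y_i|\le1$, adding the four bounds completes the proof. \qed

\subsection{Proof of Theorem \ref{t:low}}
In both parts, let $M_j(\bd)=1\{\omega_j\le1/4+d_j/2\}$ with independent uniform $\omega_j$. Assumptions \ref{a:ov} and \ref{a:loc} hold, with $\rho_j=1/3$ if $M_j=1$ and $\rho_j=3$ if $M_j=0$. Put $k=V_-(r)$ within this proof. Call $i$ \emph{large} if $|\N(i,r)|\ge k$. At least half of the individuals are large, and we give all others the outcome $0$. Fix any design and any estimator.

\textbf{Part (i).} For a set $B$ of size $k$, define
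\[
G^+=\frac1k\sum_{l\in B}(1-d_l)\big(m_l-\tfrac14\big),\qquad
G^-=\frac1k\sum_{l\in B}d_l\big(\tfrac34-m_l\big),\qquad
\bar m=\frac1k\sum_{l\in B}m_l .
\]
Let $\phi(x)=\max\{x-\lambda/16,0\}$ and
\[
h_B(\bd,\bm)=\bar m\,\phi(G^+)-(1-\bar m)\,\phi(G^-).
\]
Then $|h_B|\le3/4$.

We first show that $\theta(v_{h_B})\ge\lambda/16$. Let $j\in B$ and $d_j=1$, and raise $m_j$ from $0$ to $1$. This leaves $G^+$ unchanged, lowers $G^-$ and raises $\bar m$ by $1/k$. Hence $h_B$ increases by at least
\[
\frac1k\big\{\phi(G^+)+\phi(G_0^-)\big\}\ge\frac1k\Big\{G^++G_0^--\frac\lambda8\Big\},
\]
where $G_0^-$ is the value of $G^-$ at $m_j=0$. Let the other mediators be drawn as $M_l(\bd^*)$. Then $l\in B\setminus\{j\}$ contributes $1\{d_l\ne d_l^*\}/(2k)$ to the mean of $G^++G_0^-$, and $j$ contributes a positive amount. Switching $d_j^*$ on raises the probability of $M_j=1$ by $1/2$. By Theorem~\ref{t:lag}, and since $k\ge2$,
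\[
\int\partial_jv_{h_B}\,dQ_j\ge\frac1{2k}\Big\{\frac{(k-1)\lambda}{2k}-\frac\lambda8\Big\}\ge\frac\lambda{16k}.
\]
The terms with $j\notin B$ vanish, and summing over $j\in B$ proves the claim.

We compare two models. In the first, all outcomes are $0$, so $\theta=0$. In the second, each large $i$ has $Y_i=\gamma(r)h_{B_i}/2$ for a set $B_i\subseteq\N(i,r)$ of size $k$. This outcome depends only on $\N(i,r)$ and has oscillation at most $\gamma(r)$, so Assumption~\ref{a:ani} holds. By the claim, $\theta\ge\lambda\gamma(r)/64$ in the second model.

Given $\bD$, each of $kG^+$ and $kG^-$ at the observed data is a sum of $k$ independent centered variables with ranges of length at most one. By Hoeffding's inequality, each of $G^+$ and $G^-$ exceeds $\lambda/16$ with probability at most $\exp(-k\lambda^2/128)\le1/(4n)$. So with probability at least $1/2$ all observed outcomes in the second model are $0$, and the two models produce the same data. The two risks therefore sum to at least $\lambda\gamma(r)/128$.

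\textbf{Part (ii).} Here $\xi_j=\frac83D_j(M_j-\frac34)$. For a set $B$ of size $k$, let
\[
g_B(\bd,\bm)=\operatorname{sign}\sum_{j\in B}d_j\big(m_j-\tfrac34\big),\qquad X=\sum_{j\in B}\xi_j .
\]
By Lemma~\ref{l:score}, $R(g_B)=\int_0^1\alpha^{-1}\E_\alpha|X|\,d\alpha$. Under $\E_\alpha$ the $\xi_j$ are independent and centered, with variance $4\alpha/3$ and $|\xi_j|\le2$. For $\alpha\ge1/2$, put $\sigma^2=\E_\alpha X^2\ge2k/3$. Then $\E_\alpha X^4\le3\sigma^4+4\sigma^2\le9\sigma^4$. By H\"older's inequality, $\E_\alpha|X|\ge\sigma^3/(\E_\alpha X^4)^{1/2}\ge\sigma/3$. Hence $R(g_B)\ge\sqrt k/8$.

Choose a maximal family of large individuals at pairwise distances greater than $2r$, and call them centers. Their $r$-neighborhoods are disjoint, so there are $N\le n/k$ centers. For each center $u$, choose $B_u\subseteq\N(u,r)$ of size $k$. Assign each large $i$ to a center $u$ within distance $2r$, and set
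\[
Y_i=\eta_u\pm\epsilon\,g_{B_u},\qquad \epsilon=\min\Big\{\frac{\gamma(3r)}2,\ \frac1{4\pi}\sqrt{k/n}\Big\}.
\]
The sign is common to all individuals, and the $\eta_u$ are constants in $[-1/2,1/2]$. Since $B_u\subseteq\N(i,3r)$, Assumption~\ref{a:ani} holds. The estimand does not depend on the $\eta_u$. It equals $\pm\tau$, where $\tau\ge\epsilon\sqrt k/16$.

Draw the $\eta_u$ independently from the prior density $f(x)=2\cos^2(\pi x)$ on $[-1/2,1/2]$. We have $\int\{(\sqrt f)'\}^2=\pi^2$, so
\[
\int\big\{\sqrt{f(x-t)}-\sqrt{f(x+t)}\big\}^2dx\le4\pi^2t^2 .
\]
The design variables and the mediators have the same law under both signs. Given them, the outcomes amount to at most $N$ independent observations from $f$, shifted in opposite directions by at most $\epsilon$. The squared Hellinger distance between the two conditional laws is thus at most $4\pi^2\epsilon^2N\le1/4$. The total variation distance between the two laws of the data is then at most $1/2$. The average risk over the sign and the prior is at least $\tau/2\ge\epsilon\sqrt k/32$, which implies the stated bound. \qed

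\subsection{Proof of Proposition \ref{p:other}}
Keep the first and third steps of the design. For $TE$, treat each selected ball wholly or not at all by a fair coin, and put $W_i=2$ or $W_i=-2$ accordingly.

For $NIE$, treat each selected ball wholly. List $\N(i,r+L)$ as $j_1,j_2,\dots$, and let $\bd_t$ be the vector $\one$ with entries $j_1,\dots,j_{t-1}$ set to $0$. Put $\Pi_i=\prod_t\rho_{j_t}(\bd_t,\bM)$ and $W_i=1-\Pi_i$. By the chain rule, $\Pi_i$ is the density of the mediator law with $\N(i,r+L)$ untreated and everybody else treated, with respect to the law of $\bM(\one)$. It depends only on the treatments and errors in $\N(i,\bar r)$, and $\Pi_i\le\Lambda^k$. Hence $\E|W_i|\le2$ and $\E W_i^2\le\Lambda^k$.

In both cases, $Y_i^{(r)}W_i$ satisfies the conditions of Lemma~\ref{l:sel}. Its mean is the required effect for $Y_i^{(r)}$, which differs from the effect for $Y_i$ by at most $2\gamma(r)$. Replacing $Y_i^{(r)}$ by the observed $Y_i$ changes the estimator $n^{-1}\sum_iw_iY_i^{(r)}W_i$ by at most $2\gamma(r)$ in mean absolute value. Lemma~\ref{l:sel} gives the two bounds. \qed

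\subsection{Proof of Theorem \ref{t:main}}
We have $V(r+1)\le\Delta V(r)$, and the network is connected. So for each $x\in[1,n]$ there is an $r$ with $x\le V(r)\le\Delta x$. Take $b=\max\{2,V(2\bar r)\}$. Then $k\le CV(r)$ and $b\le CV(2r)\le CV(r)^2$.

(i) Let $a>1/2$. Define $r_{t+1}$ as the first radius with $V(r_{t+1})\ge2V(r_t)$. If there is none, take $r_{t+1}$ larger than both $r_t$ and the diameter, and stop. Then $V(r_{t+1})\le2\Delta V(r_t)$, and $V(r_t)\ge2^tV(r)$ for $t<m$. Hence $\Gamma(r)\le CV(r)^{1/2-a}$. Theorem~\ref{t:up} with $\delta_n=O(n^{-1/2})$ gives the bound
\begin{equation}\label{eq:rate}
C\Big\{V(r)^{1/2-a}+\sqrt{V(r)V(2r)/n}\Big\}.
\end{equation}
Use $V(2r)\le V(r)^2$ and take $V(r)\asymp n^{1/(2a+2)}$. If instead $a\le1/2$, apply Theorem~\ref{t:low}(ii) with $r$ equal to the diameter. Then $V_-(r)=n$ and $\gamma(3r)=n^{-a}$, so $\Risk(RIE)\ge n^{1/2-a}/(128\pi)$.

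(ii) By Theorem~\ref{t:lag}, $\theta\ne RIE$ has a lag $\lambda>0$ that does not depend on $n$. Let $r$ be the first radius with $V_-(r)\ge128\lambda^{-2}\log(4n)$. Then $V(r)\le\Delta C_0V_-(r-1)\le C\log n$, and Theorem~\ref{t:low}(i) gives the lower bound. For the upper bound on $\Risk(NIE)$, use Proposition~\ref{p:other} with $V(r)\asymp\log n$, the constant being so small that $\Lambda^k\le\sqrt n$.

(iii) Take $V(r)\asymp n^{1/(2a+1)}$. Since $V(2r)\le C_0V(r)$, the bound (\ref{eq:rate}) is of order $V(r)^{1/2-a}$. Since $V_-(r)\asymp V(r)\asymp V(3r)$, the bound of Theorem~\ref{t:low}(ii) has the same order.

(iv) With $r=\lceil\log n\rceil$ and $r_t=2^tr$, we get $\Gamma(r)\le C(\log n)^{p/2}/n$ and $k,b\le C(\log n)^p$. Theorem~\ref{t:up} gives the upper bound. With $r=\lfloor(\log n)/12\rfloor$, we have $\gamma(3r)\ge n^{-1/4}\ge\sqrt{V_-(r)/n}$, and Theorem~\ref{t:low}(ii) gives the matching lower bound. For $\theta\ne RIE$, Theorem~\ref{t:low}(i) applies with some $r\le C(\log n)^{1/p}$.

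All radii used for upper bounds satisfy $V(r)\le n/\log^2n$ for large $n$. The last assertion therefore follows from Proposition~\ref{p:freq}. \qed

\subsection{Proof of Proposition \ref{p:freq}}
Each $\rho_j$ is a uniformly Lipschitz function of the at most $TJ$ probabilities $\kappa_t(z)$. So it suffices to bound the mean squared error of one frequency. Let $N$ be the number of individuals with $z_{it}=z$. Given the treatments and the earlier waves, their $M_{it}$ are independent Bernoulli variables with mean $\kappa_t(z)$. The mean squared error is thus at most $\E\min\{1,1/N\}$.

Condition on the candidates. The set $\N(i,1)$ meets at most $\Delta$ selected balls. Each has saturation in $[1/4,3/4]$ with probability at least $1/3$, independently. Hence every configuration of treatments and earlier mediators on $\N(i,1)$ has probability at least $12^{-\Delta}\kappa_0^{\Delta T}$, and the conditional mean of $N$ is at least $cn$.

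The count $N$ is a function of the independent variables $U_i$, the uniform variables used to draw the treatments, and the $\omega_{lt}$. Changing $U_i$ changes $N$ by at most $C|\N(i,\bar r)|$. Changing any other variable changes it by at most $C$. The selected balls are disjoint, so the squares of these bounds sum to at most $CnV(r)$. The bounded differences inequality \citep{mcdiarmid1989} gives
\[
\P(N\le cn/2)\le\exp\{-c'n/V(r)\}\le C/n .
\]
Therefore $\E\min\{1,1/N\}\le C/n$. \qed

\subsection{Proof of Theorem \ref{t:clt}}
Put $\varsigma^2=nbs_n^2\asymp nbk$. Recall that $R_i^2\le\E(Z_i^2\mid S_i=1)\le Ck$ and that $k\le V(2\bar r)=o(b)$.

\textbf{Step 1: Reduction to the $Z_i$.} By Steps 2 and 3 in the proof of Theorem~\ref{t:up}, the bias and the distant individuals contribute $O_p(\Gamma(r))=o_p(\varsigma/n)$. The nuisance error is at most $\max_j|\widehat\rho_j-\rho_j|$ times $n^{-1}\sum_i2w_iU_i^{-1}\sum_jD_j$. The latter has mean at most $k$, so this error is $O_p(k/\sqrt n)=o_p(\varsigma/n)$.

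For the variance estimator, note that $\gamma(r)\to0$, because $\gamma(r)\sqrt k\le\Gamma(r)=o(\sqrt k)$. Also $\E[U_i^{-2}(\sum_jD_j)^2\mid S_i=1]\le2k^2$. With (\ref{eq:W}), these give
\[
\sum_iw_i^2\big(Y_i\widehat W_i-Z_i\big)^2=O_p\big(nbk\gamma(r)^2+bk^2\big)=o_p(\varsigma^2).
\]
It remains to prove that
\begin{equation}\label{eq:goal}
\varsigma^{-1}\sum_i(w_iZ_i-R_i)\xrightarrow{d}\N(0,1),\qquad \varsigma^{-2}\sum_iw_i^2Z_i^2\xrightarrow{p}1 .
\end{equation}

\textbf{Step 2: Reduction to independent terms.} Let $Z_i^*$ have the law of $Z_i$ given $S_i=1$, independently across $i$ and independently of the candidates. By Step 1 in the proof of Theorem~\ref{t:up}, the vectors $(w_iZ_i)_i$ and $(w_iZ_i^*)_i$ have the same law. Put $\bar w_i=b\,1\{i\text{ is a candidate}\}$. By Lemma~\ref{l:sel},
\[
\E(w_i-\bar w_i)=0,\qquad \E(w_i-\bar w_i)^2=1/p_i-b\le4V(2\bar r).
\]
For $l\ne i$, we have $\Cov(\bar w_i,\bar w_l)=0$ and $\Cov(w_i,\bar w_l)=-1\{l\in\N(i,2\bar r)\}$. Together with the covariance bound in Lemma~\ref{l:sel}, this gives
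\[
\E\Big\{\sum_i(w_i-\bar w_i)Z_i^*\Big\}^2+\E\sum_i(w_i-\bar w_i)^2Z_i^{*2}\le CnkV(2\bar r)=o(\varsigma^2).
\]
So we may replace $w_iZ_i$ in (\ref{eq:goal}) by the independent variables $\bar w_iZ_i^*$. These have means $R_i$, and their second moments sum to $\varsigma^2$. Also $\sum_iR_i^2\le\varsigma^2/b=o(\varsigma^2)$.

\textbf{Step 3: The Lindeberg condition.} Given the design variables, the $\xi_j$ are bounded and centered, and $\xi_j$ depends only on the errors in $\N(j,K+L)$. Their dependency graph has bounded degree, so a sum of at most $k$ of them has fourth moment at most $Ck^2$. Thus, given $S_i=1$ and for $0<\eta<1$,
\[
\E[W_i^4;\,U_i\ge\eta]\le Ck^2/\eta^4,\qquad \E[W_i^2;\,U_i<\eta]\le C\eta k,
\]
the second bound by (\ref{eq:W}). The variables $Z_i^{*2}/k$ are therefore uniformly integrable over $i$ and $n$. Since $n/b\to\infty$, for each $\epsilon>0$,
\[
\varsigma^{-2}\sum_i\E\big[(\bar w_iZ_i^*)^2;\,|\bar w_iZ_i^*|>\epsilon\varsigma\big]\le C\max_i\E\Big[\frac{Z_i^{*2}}k;\ \frac{Z_i^{*2}}k>\frac{c\epsilon^2n}b\Big]\to0 .
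\]
The Lindeberg--Feller theorem gives the first limit in (\ref{eq:goal}). The weak law for triangular arrays, under the same condition, gives the second. \qed

\subsection{Proof of Proposition \ref{p:range}}
Parts (a) and (b) of Lemma~\ref{l:score} do not use Assumption~\ref{a:loc}(ii). Let $F$ depend only on $\N(i,s)$, and let $j\notin\N(i,s+L)$. Then $|\partial_jv_F|\le4n^{-8}\sup|F|$, because this difference vanishes for $\widetilde\bM$. So part (c) holds up to an additional error $4n^{-7}\sup|F|$. The telescoping sum in Step 2 of the proof of Theorem~\ref{t:up} has at most $n$ nonzero terms, so the bias bound changes by $O(n^{-6})$. Steps 3 and 4 are unchanged.

For Step 1, let $\widetilde Z_i$ be $Z_i$ computed from $\widetilde\bM(\bD)$. Then
\[
|Z_i-\widetilde Z_i|\le CU_i^{-1}\sum_jD_j\,1\{\bM\ne\widetilde\bM(\bD)\},
\]
so $\E(Z_i-\widetilde Z_i)^2\le Cn^{-6}$. This holds both under our design given $S_i=1$ and when all individuals are treated with probability $U_i^2$. The law of $\widetilde Z_i$ is the same in these two cases. Hence $\widetilde Z_i$ has mean $R_i+O(n^{-3})$ and second moment at most $Ck$, and Lemma~\ref{l:sel} applies to it. All additional errors are absorbed by the term $\sqrt{kb/n}$. \qed

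\end{document}
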